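\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,url}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newtheorem{example}[theo]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Torsion points of local sections of Lagrangian fibrations on hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
By theorems of Voisin and Bakker, a line bundle on a projective hyper-K\"ahler manifold $X$ which is topologically trivial on the smooth fibers of a Lagrangian fibration $X\to B$ is torsion on a dense set of fibers. We show that for non-isotrivial fibrations this phenomenon is local: a germ of holomorphic Lagrangian section of ${\rm Pic}^0(X/B)$ with one torsion point has a dense set of them, and we determine the germs which have none. If the very general fiber is simple, the Lagrangian condition is unnecessary. Otherwise we classify the germs whose Betti map is degenerate. For arbitrary fibrations, we prove density for all holomorphic Lagrangian sections over a Zariski open set, algebraic or not. As an application, all but finitely many elements of the Mordell--Weil group vanish somewhere in any given nonempty open subset of $B$.
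\end{abstract}

\section{Introduction}
\subsection{The local problem and the main result}

Let $A\to S$ be a polarized abelian scheme of relative dimension $g$ over a smooth connected quasi-projective complex variety. Let $U\subset S$ be a nonempty connected open set for the usual topology, and let $\nu$ be a holomorphic section of $A$ over $U$. A \emph{torsion point} of $\nu$ is a point $b\in U$ such that $\nu(b)$ has finite order.

Over a ball, $A$ is a trivial family of real tori $V/V_\Z$, with $V=H_1(A_b,\R)$, and $\nu$ lifts to a real analytic map $f_\nu$ with values in $V$, its \emph{Betti map}. The torsion points form the set $f_\nu^{-1}(V_\Q)$. We call $\nu$ \emph{flat} if $f_\nu$ is constant, and \emph{degenerate} if $f_\nu$ is nowhere a submersion. If $\nu$ is nondegenerate, then $f_\nu$ is a submersion on a dense open set, so the torsion points are dense. A flat section which is not torsion has no torsion point at all.

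\begin{question}
If nothing is known about $\nu$ outside $U$, when are its torsion points dense in $U$?
\end{question}

Our main concern is the following situation. Let $X$ be a projective irreducible hyper-K\"ahler manifold of dimension $2n$ and $\phi:X\to B$ a Lagrangian fibration. Let $\phi:X^0\to B^0$ be its smooth part over the regular locus of $B$, and put $A={\rm Pic}^0(X^0/B^0)$. A holomorphic line bundle $M$ on $\phi^{-1}(U)$ which is topologically trivial on the fibers defines a section $\nu_M$ of $A$ over $U$. The variety $A$ inherits a symplectic form, and $\nu_M$ is Lagrangian when $M$ is defined on all of $X$ \cite[Lemma 5.1]{voisin}.

For $M\in{\rm Pic}\,X$, Voisin \cite[Theorem 0.3]{voisin} proved that the torsion points of $\nu_M$ are dense if $\phi$ is isotrivial, or if it has maximal variation and $\dim X\leq 8$. Bakker \cite{bakker} showed that a non-isotrivial $\phi$ always has maximal variation, and used the work of Gao \cite{gao} to obtain density in all dimensions. Amerik and Cantat \cite{AC} found another proof for the sections attached to parabolic automorphisms. These results, like those of Andr\'e, Corvaja and Zannier \cite{ACZ} on abelian schemes, concern global sections. Their proofs use the monodromy of the logarithm of $\nu$, the algebraicity of its graph, or the cohomology of $X$. We will see that when $\phi$ is not isotrivial, no such global information on $\nu$ is needed.

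\begin{Defi}
A non-isotrivial fibration $\phi$ is \emph{simple} if its very general fiber is a simple abelian variety, and \emph{split} otherwise.
\end{Defi}

Hilbert schemes of non-isotrivial elliptic $K3$ surfaces give split fibrations. For any split fibration, $A$ is locally isogenous to a product of $n$ families of elliptic curves $E_i$ (Proposition \ref{promono}), and we call the images of $\nu$ in the $E_i$ its \emph{components}. In the simple case the only component of $\nu$ is $\nu$ itself. Here is our main result.

\begin{theo}\label{theomain}
Let $\phi:X\to B$ be as above, of any dimension, and let $\nu$ be a holomorphic section of $A$ over a nonempty connected open set $U\subset B^0$ for the usual topology.

(i) Assume that $\phi$ is not isotrivial, and that $\phi$ is simple or $\nu$ is Lagrangian. Then the torsion points of $\nu$ are dense in $U$, unless some component of $\nu$ is flat and not torsion, in which case there are none.

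(ii) Assume that $U$ is Zariski open, and that $\phi$ is not isotrivial or $\nu$ is Lagrangian. Then the torsion points of $\nu$ are dense in $U$ for the usual topology.
\end{theo}

For instance, if $\phi$ is simple, a line bundle defined only in a neighborhood of one smooth fiber, and trivial on that fiber, is torsion on a dense set of nearby fibers. Part (ii) contains the density theorem of Voisin and Bakker for projective $X$, and allows $\nu$ to have essential singularities along $B\setminus U$. For $n\geq2$ the hypotheses of (i) are optimal. Its conclusion fails for some Lagrangian germs on every isotrivial fibration, and for some non-Lagrangian germs on every split fibration (Section \ref{secex}).

In the split case we can describe all degenerate germs. Over a ball $U$, write $E_i=\C/(\Z+\tau_i\Z)$ and let $s_i:U\to\C$ be a logarithm of the $i$-th component of $\nu$.

\begin{theo}\label{theosplit}
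Assume that $\phi$ is split. A holomorphic section $\nu$ over $U$ is degenerate if and only if there are a nonempty set $I\subset\{1,\ldots,n\}$ and nowhere vanishing holomorphic functions $\gamma_i$, $i\in I$, on a nonempty open subset of $U$, such that the functions
$$\gamma_i,\quad \gamma_i\tau_i,\quad \gamma_is_i\qquad(i\in I)$$
span a real vector space of dimension at most $|I|+1$.
\end{theo}

For $|I|=1$ the condition says that a component is flat. The simple case rests on the following statement, which involves no symplectic form. For algebraic sections it is known by \cite{ACZ} and \cite{gao}.

\begin{theo}\label{theolocal}
Let $A\to S$ be a polarized abelian scheme whose monodromy group is Zariski dense in ${\rm Sp}_{2g}$, and let $d$ be the generic rank of its period map. Let $\nu$ be a holomorphic section over a connected open set $U\subset S$. Then either $\nu$ is flat, or the generic rank of $f_\nu$ is at least $2\min(d,g)$.
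\end{theo}

The proof starts with the separation of holomorphic and antiholomorphic variables introduced in \cite{ACZ}. The monodromy of the logarithm, which has no meaning here, is replaced by an elementary argument on the Zariski closure of the germ in the space of periods and logarithms.

\subsection{An application to the Mordell--Weil group}

Transcendental sections are useful even for line bundles on $X$, because they arise as real linear combinations of algebraic sections. Let ${\rm MW}$ be the group of the sections $\nu_M$, for $M\in{\rm Pic}\,X$ topologically trivial on the smooth fibers. It is finitely generated. Fix a norm on ${\rm MW}_\R={\rm MW}\otimes\R$.

\begin{theo}\label{theomw}
Let $\phi:X\to B$ be any Lagrangian fibration as above and $U\subset B^0$ a nonempty open set. There is $c>0$ with the following property. For all but finitely many pairs $(\nu,N)$, with $\nu\in{\rm MW}$ not torsion and $N\geq1$,
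$$\#\{b\in U:\ \nu(b)\ \text{has exact order}\ N\}\ \geq\ c\,N^{2n}\|\nu\|^{2n}.$$
In particular, all but finitely many elements of ${\rm MW}$ vanish at some point of $U$.
\end{theo}

For one nondegenerate section and $N\to\infty$, counts of this kind are known; see \cite{CDMZ} and \cite{NN}. The point here is the uniformity in $\nu$, which allows the order to be prescribed. Real combinations of sections of elliptic surfaces were studied by DeMarco and Mavraki \cite{DeM}.

\medskip

Section \ref{secmw} deduces Theorem \ref{theomw} from the results of the later sections. Section \ref{seccoord} fixes coordinates and gives the examples, and Section \ref{seclocal} proves Theorem \ref{theolocal}. Theorem \ref{theomain} is proved in Section \ref{secnoniso} for non-isotrivial fibrations and in Section \ref{seciso} for isotrivial ones. The analysis of the split case, including Theorem \ref{theosplit}, is postponed to Section \ref{secsplit}.

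\section{Application to the Mordell--Weil group}\label{secmw}

We may assume that $U$ is a ball. Let $\nu_1,\ldots,\nu_r$ be a basis of a complement of the torsion subgroup of ${\rm MW}$, and choose logarithms of the $\nu_j$ over $U$. For $\nu=\sum t_j\nu_j\in{\rm MW}_\R$, the corresponding combination of logarithms defines a holomorphic Lagrangian section over $U$, with Betti map $f_\nu=\sum t_jf_{\nu_j}$. The differential $df_\nu$ is a closed $1$-form with values in $R^1\phi_*\R$, defined on all of $B^0$.

\begin{lemm}\label{lereal}
If $0\neq\nu\in{\rm MW}_\R$, then $f_\nu$ is a submersion at some point of $U$.
\end{lemm}

\begin{proof}
The class of $df_{\nu_M}$ in $H^1(B^0,R^1\phi_*\R)$ is rational, and equal up to sign to the Leray component of $c_1(M)$ \cite[Section 8.2]{voisinbook}. Suppose that it vanishes. Then $c_1(M)_{|X^0}=\phi^*\alpha$ with $\alpha\in H^2(B^0,\Q)$. The class $\alpha$ is a divisor class, being proportional to $\phi_*(c_1(M)h^n)$ for an ample class $h$. Now the kernel of $H^2(X,\Q)\to H^2(X^0,\Q)$ is spanned by vertical divisors, and ${\rm Pic}\,X$ injects into $H^2(X,\Q)$. So a multiple of $M$ is a vertical divisor, and $\nu_M$ is torsion.

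Thus ${\rm MW}\otimes\Q$ injects into $H^1(B^0,R^1\phi_*\Q)$. Tensoring with $\R$ gives $df_\nu\neq0$. We conclude by Proposition \ref{prorank} if $\phi$ is simple, and by Proposition \ref{proiso} if it is isotrivial. If $\phi$ is split, monodromy permutes the components of the global form $df_\nu$ transitively (Proposition \ref{promono}). Hence no component of $\nu$ is flat, and Proposition \ref{prorank} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomw}]
Identify $V_\Z$ with $\Z^{2n}$. By Lemma \ref{lereal}, the inverse function theorem with parameters, and the compactness of the unit sphere of ${\rm MW}_\R$, there is $\epsilon>0$ such that $f_\nu(U)$ contains a cube of side $\epsilon$ whenever $\|\nu\|=1$. Adding a torsion section only translates $f_\nu$. So for every non-torsion $\nu\in{\rm MW}$, the set $f_\nu(U)$ contains a cube of side $\rho=\epsilon\|\nu\|$, and $\rho$ is bounded below by a positive constant.

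The number of points of this cube which have exact order $N$ modulo $\Z^{2n}$ is
$$\sum_{d|N}\mu(d)\Big(\frac{N\rho}{d}+O(1)\Big)^{2n}=(N\rho)^{2n}\prod_{p|N}(1-p^{-2n})+O\big((N\rho)^{2n-1/2}\big),$$
because $N$ has at most $2\sqrt N=O(\sqrt{N\rho})$ divisors. The product is at least $6/\pi^2$. The number is therefore at least $(N\rho)^{2n}/2$ once $N\rho$ is large, which excludes only finitely many pairs $(\nu,N)$. Distinct points of the cube come from distinct points of $U$.
\end{proof}

\section{Betti coordinates and examples}\label{seccoord}
\subsection{Local formulas}

Over a ball $U\subset S$, choose a symplectic basis $e_1,\ldots,e_g,e'_1,\ldots,e'_g$ of $V$, rational unless we say otherwise. The $e_i$ form a holomorphic frame of ${\rm Lie}\,A$, and $e'_i=\sum_j\tau_{ij}e_j$. Here $\tau$ is a holomorphic map to the Siegel half-space $\mathbb H_g$, an open subset of the space ${\rm Sym}_g$ of complex symmetric matrices. A logarithm of $\nu$ is a holomorphic map $s:U\to\C^g$, and $f_\nu=(x,y)$ is determined by
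$$s=x+\tau y,\qquad x,y\in\R^g.$$
Since $ds-d\tau\cdot y=dx+\tau\,dy$, we have at every point (compare \cite[Section 4]{ACZ})
\begin{equation}\label{eqrank}
{\rm rank}_\R\,df_\nu=2\,{\rm rank}_\C\,(ds-d\tau\cdot y).
\end{equation}

For a Lagrangian fibration, the symplectic form and the polarization identify ${\rm Lie}\,A$ with $\Omega_{B^0}$, and the elements of $V$ become closed $1$-forms (\cite{DM}, \cite[Section 4.1]{voisin}). Thus $e_i=dz_i$ for local coordinates $z_i$. The forms $e'_i$ being closed, we obtain the Donagi--Markman condition:
\begin{equation}\label{eqcubic}
\partial\tau_{ij}/\partial z_k\ \text{ is symmetric in } i,j,k.
\end{equation}
The section $\nu$ is Lagrangian exactly when $\sum s_idz_i$ is closed.

\subsection{Two examples with a non-dense set of torsion points}\label{secex}

Assume $n\geq2$.

\begin{example}{\rm
Let $\phi$ be isotrivial, so that $\tau$ is constant and $V_\Q$ is a fixed countable subset of $\C^n$. Choose $0\neq v\in\C^n$ with $\C v\cap V_\Q=0$, and put $s=(\sum v_jz_j)\,v$. This section is Lagrangian, and its torsion points form the hypersurface $\sum v_jz_j=0$.}
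\end{example}

\begin{example}{\rm
Let $\phi$ be split and let $\alpha$ be an irrational real number. Put
$$s_1=\alpha(\tau_2-\tau_1),\qquad s_2=\tau_2-\tau_1,\qquad s_i=0\ \text{ for } i>2.$$
At a torsion point, $\tau_1$ lies in $L=\Q+\Q\tau_2$, so $L=\Q+\Q\tau_1$. Then $\tau_2-\tau_1$ and $\alpha(\tau_2-\tau_1)$ both lie in $L$, which forces $\tau_1=\tau_2$. The torsion points thus form the hypersurface $\tau_1=\tau_2$. The map $(\tau_1,\tau_2)$ is open (Section \ref{secstructure}) and ${\rm SL}_2(\Q)$ is dense in ${\rm SL}_2(\R)$, so this hypersurface is nonempty for a suitable rational basis. The condition of Theorem \ref{theosplit} holds with $I=\{1,2\}$ and $\gamma_1=\gamma_2=1$.}
\end{example}

\section{A local Andr\'e--Corvaja--Zannier theorem}\label{seclocal}

The next proposition says that the particular vector $y$ in (\ref{eqrank}) behaves like a general complex vector. For algebraic sections, this is the content of the rank formula of \cite[Section 2.2]{ACZ}.

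\begin{prop}\label{prolocal}
Let $U$ be a ball, and let $\tau:U\to\mathbb H_g$ and $s:U\to\C^g$ be holomorphic. Assume that $\tau(U)$ is Zariski dense in ${\rm Sym}_g$ and that the map $f=(x,y)$ defined by $s=x+\tau y$ is not constant. Then the generic rank of $f$ is
$$2\max_{b\in U,\ \eta\in\C^g}{\rm rank}_\C\,(ds-d\tau\cdot\eta)_b.$$
\end{prop}

\begin{proof}
Let $p=(\tau,s):U\to{\rm Sym}_g\times\C^g$, let $Z$ be the Zariski closure of $p(U)$, and let $\overline Z$ be its complex conjugate. Both are irreducible and dominate ${\rm Sym}_g$. Consider the rational map
$$\Psi:Z\times\overline Z\dashrightarrow\C^g,\qquad \Psi\big((\tau,s),(\tau',s')\big)=(\tau-\tau')^{-1}(s-s').$$
It is defined at all the points $(p(b),\overline{p(b')})$, since $\tau(b)-\overline{\tau(b')}$ has positive definite imaginary part. We have $y(b)=\Psi(p(b),\overline{p(b)})$. The differential of $\Psi$ along the first factor is
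\begin{equation}\label{eqpartial}
\partial_1\Psi=(\tau-\tau')^{-1}(ds-d\tau\cdot\Psi).
\end{equation}

We claim that $\partial_1\Psi$ is generically surjective. Let $z\in Z$ be a general point, so that $Z$ is smooth at $z$ and $d\tau:T_zZ\to{\rm Sym}_g$ is onto. The points $[\eta_0:\eta]\in\mathbb P^g$ for which
$$\eta_0\,ds-d\tau\cdot\eta:T_zZ\to\C^g$$
is not onto form a closed subvariety. It misses the hyperplane $\eta_0=0$, because ${\rm Sym}_g\cdot\eta=\C^g$ for every $\eta\neq0$. It is therefore a \emph{finite} subset of $\C^g$.

If the claim is false, (\ref{eqpartial}) shows that $\Psi(z,\cdot)$ takes its values in this finite set. As $\overline Z$ is irreducible, $\Psi(z,\cdot)$ is a constant $\eta$. Writing $z=(\tau,s)$ and $a=s-\tau\eta$, we get $s'=a+\tau'\eta$ on $\overline Z$. Since $\overline Z$ dominates ${\rm Sym}_g$, this identity determines $(a,\eta)$, which is thus independent of $z$. Hence $s=a+\tau\eta$ holds on $Z$ as well as on $\overline Z$. It follows that $y(b)=\eta$ and $x(b)=a$ for all $b$, contrary to our assumption. This proves the claim.

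Because $\Psi(\overline{z'},\overline z)=\overline{\Psi(z,z')}$, the differential along the second factor is generically surjective too. So for $b$ in a nonempty open set $U'\subset U$, the map $\Psi(p(b),\cdot)$ is dominant. The points $\overline{p(b')}$ are Zariski dense in $\overline Z$, and therefore the vectors
$$y(b,b')=\Psi(p(b),\overline{p(b')}),\qquad b'\in U,$$
are Zariski dense in $\C^g$ for each $b\in U'$.

Let $2r$ be the generic rank of $f$. The minors of size $r+1$ of $ds_b-d\tau_b\cdot y(b,b')$ are holomorphic in $b$ and antiholomorphic in $b'$. They vanish for $b=b'$ by (\ref{eqrank}), so they vanish identically. By Zariski density, $(ds-d\tau\cdot\eta)_b$ has rank at most $r$ for all $\eta$ and all $b\in U'$, hence for all $b\in U$. The opposite inequality follows from (\ref{eqrank}).
\end{proof}

The second ingredient concerns the family alone. Its proof is Gao's argument from the appendix of \cite{ACZ}, which we recall. It uses the following case of the Ax--Schanuel theorem \cite[Theorem 1.1]{MPT}. Let $q:\mathbb H_g\to\Gamma\backslash\mathbb H_g$ be the uniformization of a Siegel modular variety, $\Sigma$ an irreducible algebraic subvariety of the target, and $\Lambda$ an affine subspace of ${\rm Sym}_g$. If an irreducible component of $\Lambda\cap q^{-1}(\Sigma)$ has dimension greater than $\dim\Sigma-{\rm codim}\,\Lambda$, then its image lies in a proper weakly special subvariety.

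\begin{lemm}\label{leas}
Under the hypotheses of Theorem \ref{theolocal}, on every ball $U\subset S$ the set $\tau(U)$ is Zariski dense in ${\rm Sym}_g$, and the maximal rank of $d\tau\cdot\eta$ on $U\times\C^g$ is $\min(d,g)$.
\end{lemm}

\begin{proof}
By analytic continuation, $\tau(U)$ has the same Zariski closure in the Lagrangian Grassmannian as the image of the universal cover of $S$. This closure is stable under monodromy, hence under ${\rm Sp}_{2g}(\C)$. This gives the first statement.

After a finite \'etale cover, we have a moduli map from $S$ to a Siegel modular variety with neat level. Let $\Sigma$ be the closure of its image, and let $\Sigma_0\subset\tau(U)$ be a connected submanifold of dimension $d$, image of an open subset of $U$ on which $\tau$ has rank $d$. Suppose that the maximal rank $r$ of $d\tau\cdot\eta$ is less than $\min(d,g)$. The map
$$\Sigma_0\times\C^g\to\C^{2g},\qquad(\tau,\eta)\mapsto(\tau\eta,\eta)$$
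has generic rank $g+r$. Choose a point $(\tau_0,\eta_0)$ where this rank is attained, with $\eta_0\neq0$ and $\tau_0$ very general. The Mumford--Tate group at $\tau_0$ contains the connected algebraic monodromy group \cite{andre}, so it is ${\rm GSp}_{2g}$.

The affine space $\Lambda=\{\tau:\tau\eta_0=\tau_0\eta_0\}$ has codimension $g$, and it meets $\Sigma_0$ at $\tau_0$ in dimension $d-r>\max(0,d-g)$. Hence $q(\tau_0)$ lies on a proper weakly special subvariety of positive dimension. This is impossible for a Hodge generic point, since the adjoint group of ${\rm GSp}_{2g}$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theolocal}]
We may assume that $U$ is a ball and that $\nu$ is not flat. By Lemma \ref{leas}, Proposition \ref{prolocal} applies, and $d\tau_b\cdot\eta$ has rank $\min(d,g)$ for some $(b,\eta)$. For large $t$, the map $ds_b-d\tau_b\cdot t\eta$ has at least this rank.
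\end{proof}

\section{The non-isotrivial case of Theorem \ref{theomain}}\label{secnoniso}
\subsection{Structure results}\label{secstructure}

We use the fact that $R^1\phi_*\R$ has no proper nonzero real subvariation of Hodge structure on $B^0$ \cite[Lemma 4.5]{voisin}. Let $G\subset{\rm Sp}(V_\Q)$ be the identity component of the Zariski closure of the monodromy group, and $\mathfrak g$ its complex Lie algebra.

\begin{prop}\label{promono}
Assume that $\phi$ is not isotrivial. Then one of the following holds.

(a) $G={\rm Sp}(V_\Q)$, and $\phi$ is simple.

(b) $n\geq2$, the space $V$ is an orthogonal sum of $n$ planes $V_i$ which are sub-Hodge structures defined over $\Q$, and $G=\prod{\rm SL}(V_i)$. Monodromy permutes the $V_i$ transitively, and $\phi$ is split.
\end{prop}

This proposition is only a tool here, and it is close to known results. Mumford--Tate groups of Lagrangian fibers are studied by Varvak \cite{varvak}. Case (a) is proved by Fu, Wang and Zheng \cite[Proposition 2.4]{FWZ} for very general fibrations with $n\geq6$ and $b_2\geq7$, and the main arguments of Steps 2 and 3 below also appear in their proof. We need the statement for every fibration, so we give a complete proof. We begin with a known property of general singular fibers, whose geometry is described in \cite{HO}.

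\begin{lemm}\label{lemeridian}
The local monodromy $T$ around a general point $b$ of a divisorial component $D$ of $B\setminus B^0$ satisfies ${\rm rank}(T-1)\leq2$.
\end{lemm}

\begin{proof}
Choose coordinates $t_1,\ldots,t_n$ at $b$ with $D=\{t_n=0\}$, and let $F$ be the reduced fiber over $b$. By generic smoothness applied to a stratification of $\phi^{-1}(D)$, the map $(t_1,\ldots,t_{n-1})\circ\phi$ is a submersion along $F$. The Hamiltonian vector fields of these $n-1$ functions commute, preserve the fibers, and are independent at each point of $F$. They define an action of $\C^{n-1}$ on $F$ with discrete stabilizers. Let $P$ be the Zariski closure of its image in ${\rm Aut}^0(F)$.

Let $J$ be the maximal abelian variety quotient of ${\rm Pic}^0(F)$, and $H$ an ample line bundle on $F$. The map $p\mapsto p^*H\otimes H^{-1}$ induces a homomorphism $P\to J$. Let $K$ be the identity component of its kernel. The group ${\rm Pic}^0$ of the normalization of $F$ is an abelian variety, so $K$ fixes the class of the pull-back of $H$ to the normalization. Hence $K$ is affine. Being connected and commutative, it has a fixed point on $F$. It follows that $\C^{n-1}\to J$ is an immersion, and $b_1(F)\geq2\dim J\geq2n-2$.

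The inverse image $Y$ of a small disc $t_1=\cdots=t_{n-1}=0$ is smooth and retracts onto $F$. A class in $H^1(Y,\C)$ which vanishes on a smooth fiber restricts on $Y\setminus F$ to a multiple of $d\log t_n$. Its residues vanish, so it is zero. Thus $H^1(F,\C)$ injects into $\ker(T-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{promono}]
The group $G$ is semisimple, and on a finite \'etale cover of $B^0$ its invariant tensors form constant variations of Hodge structure \cite[Section 4]{deligne}. A reductive group is determined by its invariant tensors. Hence $\mathfrak g$ is a sub-Hodge structure of $\mathfrak{sp}(V_\C)={\rm Sym}^2V_\C$, and it contains the image of the Kodaira--Spencer map $T_{B,b}\to{\rm Sym}^2V^{0,1}$. By (\ref{eqcubic}), this image is the space of partial derivatives of a cubic form $c\in{\rm Sym}^3V^{0,1}$. At a general point $b$ we have $c\neq0$.

\emph{Step 1: $\mathfrak g$ contains a square $v^2$, with $0\neq v\in V^{0,1}$.} Choose coordinates $u=(u_1,u')$ on $(V^{0,1})^*$, unitary for the Hodge metric, such that the maximum of $|c|$ on the unit sphere is attained at $(1,0)$. Rescale $c$ so that $c(1,0)=1$. Expanding $c(\cos t,w\sin t)$ to second order in $t$, for all unit vectors $w$, we find
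$$c=u_1^3+u_1q(u')+c'(u'),\qquad|q(w)|\leq3/2\ \text{ for }\|w\|=1.$$
The quadratic form $\frac13\partial c/\partial u_1$ thus has matrix $Q={\rm diag}(1,Q')$, where $Q'$ is symmetric of operator norm at most $1/2$. Both $Q$ and its conjugate belong to $\mathfrak g$. Up to a nonzero constant, their bracket acts on ${\rm Sym}^2V^{0,1}$ by $R\mapsto Q\overline QR+R\overline QQ$. So $\mathfrak g$ contains all the matrices $(Q\overline Q)^mQ$, and their limit ${\rm diag}(1,0)$.

\emph{Step 2: $G_\R$ is a product of symplectic groups.} Decompose $V_\C$ into irreducible $G$-modules. The endomorphism $v^2$ has rank one, so it acts nontrivially on exactly one summand $W$. We have $v\in W$, and the polarization $\omega$ is nonzero, hence nondegenerate, on $W$. The orbit $G_\C v$ is irreducible and spans $W$. So a general pair $w,w'$ in this orbit satisfies $\omega(w,w')\neq0$, and then $ww'$ is a multiple of $[w^2,w'^2]\in\mathfrak g$. Thus $\mathfrak g$ contains $\mathfrak{sp}(W)={\rm Sym}^2W$, as a simple ideal.

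As $\overline v^2\in\mathfrak g$ and $\omega(\overline v,v)\neq0$, we have $\overline v\in W$. Hence $W=V_{1,\C}$ for a real subspace $V_1$. It is a sub-Hodge structure, because the Hodge circle is connected and so preserves each simple ideal of $\mathfrak g$. The distinct monodromy translates $V_1,\ldots,V_k$ of $V_1$ correspond to commuting ideals, so they are mutually orthogonal. Their sum is a real subvariation, hence is $V$. Therefore $G_\R=\prod{\rm Sp}(V_i)$. If $k=1$ we are in case (a). Assume from now on that $k>1$.

\emph{Step 3: the $V_i$ are planes.} The morphism $\phi$ is equidimensional \cite{matsushita} and $B$ is normal, so $\phi^{-1}(B_{\rm reg})$ is simply connected. The fibers being connected, $B_{\rm reg}$ is simply connected too. The monodromy group is thus generated by conjugates of the transformations $T$ of Lemma \ref{lemeridian}. One of them sends some $V_i$ to a different $V_j$. Then $T-1$ is injective on $V_i$, and $\dim V_i=2$.

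\emph{Step 4: the $V_i$ are rational.} In a real symplectic basis adapted to the $V_i$, we have $\tau={\rm diag}(\tau_1,\ldots,\tau_n)$. By (\ref{eqcubic}), $\tau_i$ depends only on $z_i$. It is not constant, since $\phi$ is not isotrivial and the $V_i$ are permuted transitively. Put $h_i=d\tau_i/dz_i$. A change of symplectic basis of $V_i$ acts by
\begin{equation}\label{eqmodular}
(\tau_i,h_i)\mapsto\Big(\frac{a\tau_i+b}{c\tau_i+d},\ \frac{h_i}{(c\tau_i+d)^3}\Big).
\end{equation}

Let $\Gamma$ be a neat arithmetic subgroup of $G$, and $B'\to B^0$ a connected finite \'etale cover with monodromy in $\Gamma$. The period map $B'\to\Gamma\backslash\mathbb H_1^n$ is algebraic \cite{borel} and generically finite, so it is finite \'etale of some degree $e\geq 1$ over a dense Zariski open set. Let $\Omega\subset\mathbb H_1^n$ be the inverse image of this open set. By (\ref{eqmodular}), the function $\log|h_1|^2-3\log{\rm Im}\,\tau_1$ is single valued on $B'$. Summing it over the fibers of the period map gives a smooth $\Gamma$-invariant function $u$ on $\Omega$, which locally depends only on $\tau_1$. The nonempty slices $\Omega\cap\{\tau_1={\rm const}\}$ are complements of analytic subsets, hence connected. So $u$ is a function of $\tau_1$, with Laplacian $3e/({\rm Im}\,\tau_1)^2$.

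If $V_1$ were not rational, the $\Q$-simple factor of $G$ containing ${\rm SL}(V_1)$ would have several real factors. Then $\Gamma$ would project densely to ${\rm SL}(V_1)$ \cite[Corollary 5.21]{raghunathan}, and $u$ would be constant. This contradicts the value of its Laplacian.
\end{proof}

\begin{lemm}\label{letransc}
In the split case, the $\tau_i$ are local coordinates at a general point, and for each $i$ the functions $\tau_i$ and $h_i=d\tau_i/dz_i$ are algebraically independent over $\C$.
\end{lemm}

\begin{proof}
The first statement was seen in Step 4. Formula (\ref{eqmodular}) defines an action of ${\rm SL}_2(\C)$ on a line bundle over $\mathbb P^1$, transitive outside the zero section. The Zariski closure of the image of $(\tau_i,h_i)$ is unchanged by analytic continuation. It is therefore stable under a Zariski dense subgroup, hence under ${\rm SL}_2(\C)$. As $h_i\neq0$, it is the whole line bundle.
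\end{proof}

\subsection{Proof of Theorem \ref{theomain} when the fibration is not isotrivial}

In the simple case put $V_1=V$. In both cases $V_\Q=\bigoplus V_{i,\Q}$, and over a ball $f_\nu=(f_i)$, where $f_i$ is the Betti map of the $i$-th component. For a set $I$ of indices we write $f_I=(f_i)_{i\in I}$.

\begin{prop}\label{prorank}
Assume that $\phi$ is not isotrivial, and that $\phi$ is simple, or $\nu$ is Lagrangian, or $U$ is Zariski open. On a ball in $U$, let $J$ be the set of indices of the non-flat components of $\nu$. Then $f_J$ is a submersion on a dense open set.
\end{prop}

\begin{proof}[Proof in the simple case]
We have $G={\rm Sp}(V_\Q)$, and the period map has generic rank $n$ by \cite[Theorem 1]{bakker}. So Theorem \ref{theolocal} applies with $d=g=n$.
\end{proof}

The split case is proved in Section \ref{secend}. We now deduce the theorem. On a ball, if the constants $f_i$, $i\notin J$, are all rational, the torsion points form the inverse image under $f_J$ of $\bigoplus_{i\in J}V_{i,\Q}$. This set is dense by Proposition \ref{prorank}. Otherwise some component is flat and not torsion, and there is no torsion point. By analytic continuation, the same case occurs on all the balls in $U$. This proves (i).

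For (ii), pass to a finite \'etale cover of $U$ whose monodromy preserves each $V_i$. If $f_i$ is a constant $v$, then $\gamma v-v\in V_{i,\Q}$ for every monodromy transformation $\gamma$. As $V_i$ has no nonzero invariant vector, $v$ is the unique solution of a linear system with rational coefficients. So $v$ is rational, and the exceptional case does not occur. \qed

\section{The isotrivial case of Theorem \ref{theomain}}\label{seciso}

Voisin's proof for isotrivial fibrations shows that the fibers of a degenerate Betti map are affine, and then uses their algebraicity to prove that they are parallel. We keep the first step. We replace the second by an integration argument, in the spirit of the cylinder theorem of Hartman and Nirenberg \cite{HN}.

\begin{prop}\label{proiso}
Assume that $\phi$ is isotrivial. Let $\nu_1,\ldots,\nu_k$ be holomorphic Lagrangian sections over a nonempty Zariski open set $U\subset B^0$, and let $t_j\in\R$. Then the locally defined map $f=\sum t_jf_{\nu_j}$ is either constant or generically a submersion.
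\end{prop}

\begin{proof}
After shrinking $U$, there is a connected finite \'etale cover $B'\to U$ with trivial monodromy, on which the forms $dz_i$ are globally defined and extend holomorphically to a smooth projective completion $\overline{B'}$ \cite[Lemma 5.7]{voisin}. They identify every tangent space of $B'$ with $\C^n$, and define a flat Hermitian metric with volume form ${\rm vol}$.

Since $\tau$ is constant, $f$ is identified with a holomorphic map $s$ to $\C^n$, defined locally up to a constant. The matrix $Q=(\partial s_i/\partial z_j)$ is single valued on $B'$, and symmetric by the Lagrangian condition. Suppose that its generic rank $r$ satisfies $0<r<n$. Let $B''\subset B'$ be the open set where the rank is $r$, and put $K_b=\ker Q_b$ and $R_b={\rm Im}\,Q_b$ for $b\in B''$. By symmetry, $K_b$ and $R_b$ are the annihilators of each other. We will show that $K_b$ is constant. Then $R_b$, which is the image of $df$, defines a real subvariation of Hodge structure of $R^1\phi_*\R$ of rank $2r$, contradicting \cite[Lemma 4.5]{voisin}.

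Locally on $B''$, the map $s$ is a submersion onto a submanifold $\Sigma\subset\C^n$, whose tangent space at $s(b)$ is $R_b$. So $R_b$ and $K_b$ depend only on $s(b)$, and the fibers of $s$ are open subsets of affine spaces with direction $K_b$. Let $P_b:R_b\to\C^n/K_b$ be the inverse of $Q_b$. Given $v\in K_b$, extend it to a local section $v(p)$ of $K$ over $\Sigma$, and let $z(p)$ be a local section of $s$ through $b$. Differentiating $s(z(p)+tv(p))=p$ with respect to $p$ gives, for small $t$,
\begin{equation}\label{eqaffine}
P_{b+tv}=P_b+tD_v,\qquad D_v=dv\bmod K_b\in{\rm Hom}(R_b,\C^n/K_b).
\end{equation}
Here $D_v$ is $\C$-linear in $v$, and $K$ is constant if all the $D_v$ vanish.

Using the induced Hermitian metrics, put $u=\|P\|^2$ (Hilbert--Schmidt norm) and $\rho=|\det P|^2$. Let $\mathcal S\to B''$ be the unit sphere bundle of $K$, with the invariant probability measure $dv$ on its fibers. Let $\xi$ be the vector field on $\mathcal S$ generating the local flow $(b,v)\mapsto(b+tv,v)$, $t\in\R$. By the coarea formula, $\rho^{-1}{\rm vol}$ is locally the product of the volume of $\Sigma$ and the Lebesgue measure on the fibers of $s$. So the flow preserves the measure $m=\rho^{-1}{\rm vol}\otimes dv$.

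By (\ref{eqaffine}), it also preserves the Borel function
$$\kappa(b,v)=\inf_{t\in\R}|\det(P_b+tD_v)|^2\leq\rho(b).$$
We have $\kappa>0$ almost everywhere. Indeed, the complex polynomial $\det(P_b+tD_v)$ does not vanish at $0$, so its roots lie on finitely many real lines through $0$, and $D_{e^{i\theta}v}=e^{i\theta}D_v$. For $\delta>0$, the restriction $m_\delta$ of $m$ to $\{\kappa\geq\delta\}$ is invariant under the flow and satisfies $m_\delta\leq\delta^{-1}{\rm vol}\otimes dv$.

Next we choose cutoff functions. The set $B''$ is obtained from $\overline{B'}$ by removing a proper analytic subset, and then a proper analytic subset of what remains. The $\epsilon$-neighborhood of a proper analytic subset has volume $O(\epsilon^2)$ on compact sets. Applying this twice, we get $\chi_l\in C_c^\infty(B'')$ with $0\leq\chi_l\leq1$, $\chi_l\to1$ pointwise, and $d\chi_l\to0$ in $L^1$ for a smooth metric on $\overline{B'}$. For a constant real vector field $w$ we have $d\chi_l(w)\,{\rm vol}=d\chi_l\wedge\iota_w{\rm vol}$. The form $\iota_w{\rm vol}$ is smooth on $\overline{B'}$, because the $dz_i$ are. Hence $\int|\xi\chi_l|\,dm_\delta\to0$.

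Finally consider the bounded function $\psi=\arctan(\xi u)$ on $\mathcal S$. By (\ref{eqaffine}),
$$\xi\psi=\frac{2\|D_v\|^2}{1+(\xi u)^2}\geq0.$$
The invariance of $m_\delta$ gives
$$\int\chi_l\,\xi\psi\,dm_\delta=-\int\psi\,\xi\chi_l\,dm_\delta\longrightarrow0.$$
By Fatou's lemma, $D_v=0$ almost everywhere on $\{\kappa\geq\delta\}$. Since $\delta$ is arbitrary and $D_v$ is continuous, $D_v=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}(ii) in the isotrivial case]
By Proposition \ref{proiso}, $\nu$ is nondegenerate or flat. Since $H^1(X,\Q)=0$, the global invariant cycle theorem \cite{deligne} shows that $V$ has no nonzero invariant vector. A flat section over $U$ is therefore torsion, as at the end of Section \ref{secnoniso}. In both cases the torsion points are dense.
\end{proof}

\section{The split case}\label{secsplit}
\subsection{Proof of Theorem \ref{theosplit}}

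Write $f_i=(x_i,y_i)$, so that $s_i=x_i+\tau_iy_i$. By (\ref{eqrank}), $f_I$ is a submersion at $b$ if and only if the forms $ds_i-y_id\tau_i$, $i\in I$, are independent at $b$.

Suppose first that the functions $\gamma_i,\gamma_i\tau_i,\gamma_is_i$ span a real vector space of dimension at most $|I|+1$. Evaluation at a point $b$ maps this space onto $\C$, so its kernel has dimension less than $|I|$. The kernel contains the $|I|$ functions $\gamma_i(s_i-x_i(b)-y_i(b)\tau_i)$. These are thus dependent, and so are their differentials $\gamma_i(b)(ds_i-y_i(b)d\tau_i)$ at $b$. This holds on an open set, so $\nu$ is degenerate.

The converse follows from the next statement.

\begin{prop}\label{procircuit}
Let $I$ be minimal among the nonempty sets of indices such that $f_I$ is nowhere a submersion. Then functions $\gamma_i$ as in Theorem \ref{theosplit} exist for this set $I$.
\end{prop}

\begin{proof}
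Write $I=\{1,\ldots,m\}$. If $m=1$, then $f_1$ is constant because its rank is even, and we take $\gamma_1=1$. Assume $m\geq2$. Shrinking $U$ around a general point, we may assume that the $d\tau_i$ are independent and that each $f_{I\setminus\{i\}}$ is a submersion. Then $f_I$ is a submersion onto a real analytic submanifold $\Sigma\subset\prod_{i\in I}V_i$ of dimension $2m-2$. For each $i$, this submanifold is the graph of a real analytic map $\psi_i$ from an open subset of $\prod_{j\neq i}V_j$ to $V_i$. Here and below all indices are in $I$. We keep the notation $\psi_i$ for the complexification, whose graph is the complexification $\Sigma_\C$ of $\Sigma$.

For $b\in U$ consider the complex affine line
$$\ell_i(b)=\{(x,y)\in V_{i,\C}:\ x+\tau_i(b)y=s_i(b)\}.$$
Its only real point is $f_i(b)$.

\emph{Step 1: near $f_I(b)$, the map $\psi_i$ sends $\prod_{j\neq i}\ell_j(b)$ into $\ell_i(b)$.} The point $(\ell_j(b)\cap\overline{\ell_j(b')})_j$ depends holomorphically on $b$ and antiholomorphically on $b'$, and equals $f_I(b)$ for $b'=b$. So it lies on $\Sigma_\C$ for $b'$ near $b$. Fix $b$ and use $y$ as a coordinate on $\ell_j(b)$. The differential of the $j$-th component with respect to $b'$, at $b'=b$, is a nonzero multiple of the conjugate of $ds_j-y_jd\tau_j$. These forms are independent for $j\neq i$. Hence the components with $j\neq i$ fill a neighborhood of $f_{I\setminus\{i\}}(b)$ in $\prod_{j\neq i}\ell_j(b)$, and the assertion follows.

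\emph{Step 2: $\psi_i$ is a projective transformation in each variable separately.} Fix $a\in\Sigma$ and $j\neq i$. Let $\psi$ be the map from a neighborhood of $a_j$ to $V_i$ obtained from $\psi_i$ by giving the other variables the values $a_k$. It is a local diffeomorphism, with inverse given by $\psi_j$. If $f_I(b)=a$, Step 1 shows that $\psi$ sends $\ell_j(b)$ into $\ell_i(b)$. This has two consequences. First, $d\psi_{a_j}$ sends the direction of $\ell_j(b)$ to that of $\ell_i(b)$, so $\tau_j$ determines $\tau_i$ on $f_I^{-1}(a)$. Second, the direction of $\ell_j(b)$ is a zero of the binary cubic form
$$w\mapsto\det\big(d\psi_{a_j}(w),\,d^2\psi_{a_j}(w,w)\big).$$

The fiber $f_I^{-1}(a)$ has real codimension $2m-2$, so $\tau_1,\ldots,\tau_m$ are not all locally constant on it. By the first consequence, $\tau_j$ takes infinitely many values there. By the second, the cubic form is zero. This holds for all $a\in\Sigma$, hence also on $\Sigma_\C$. So $\psi$ sends lines to lines, and it is projective by the local fundamental theorem of projective geometry.

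A holomorphic map which is rational in each variable separately is rational \cite[Chapter IX]{BM}. Put $\widehat V_j=V_j\oplus\R$, and embed $V_j$ as $V_j\times\{1\}$. In homogeneous coordinates, $\psi_i$ is given by three real multihomogeneous polynomials without common factor. They remain without common factor when all the variables but one take general values, so they have degree one in each variable. Thus $\psi_i$ is induced by a multilinear map
$$\Psi_i:\prod_{j\neq i}\widehat V_j\to\widehat V_i.$$
Fix $b_0\in U$ such that no $\Psi_i$ vanishes at $a=f_I(b_0)$.

\emph{Step 3: the space $E$ of real multilinear forms on $\prod_j\widehat V_j$ which vanish on $\Sigma$ has dimension at most $m+1$.} For $1\leq k\leq m$, let $E^{(k)}$ be the space of multilinear forms in $u_1,\ldots,u_k$ which vanish on the germ at $(a_1,\ldots,a_k)$ of
$$\{(u_1,\ldots,u_k):\ (u_1,\ldots,u_k,a_{k+1},\ldots,a_m)\in\Sigma\}.$$
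Then $E^{(m)}=E$ and $\dim E^{(1)}=2$. It suffices to show that, for $k\geq2$, the kernel of the map $E^{(k)}\to E^{(k-1)}$ given by setting $u_k=a_k$ has dimension at most one.

Let $l_1,l_2$ be independent linear forms on $\widehat V_k$ vanishing at $a_k$. An element of the kernel is $l_1(u_k)F_1+l_2(u_k)F_2$, where $F_1,F_2$ are multilinear in $u_1,\ldots,u_{k-1}$ and
$$P_1F_1+P_2F_2=0,\qquad P_\alpha=l_\alpha\big(\Psi_k(u_1,\ldots,u_{k-1},a_{k+1},\ldots,a_m)\big).$$
The multilinear forms $P_1$ and $P_2$ are coprime. Indeed, a common factor involving $u_j$ would make $P_1/P_2$ independent of $u_j$, whereas $P_1$ and $P_2$ become independent linear forms in $u_j$ when the other variables are fixed at $a$. So $(F_1,F_2)$ is a constant multiple of $(P_2,-P_1)$.

\emph{Step 4: construction of the $\gamma_i$.} Choose a point of $\prod_j\ell_j(b_0)$ close to $a$ and differing from it only in the first coordinate. It does not lie on $\Sigma_\C$. Extend it to a holomorphic map $b\mapsto u(b)\in\prod_j\ell_j(b)$ near $b_0$. The vectors $u_i(b)$ and $\Psi_i(u(b))$ are independent, since $u(b)\notin\Sigma_\C$. By Step 1, they span the plane $x+\tau_i(b)y-s_i(b)t=0$ of $\widehat V_{i,\C}$. Hence there is a nowhere vanishing holomorphic function $\gamma_i$ such that, for all $w=(x,y,t)\in\widehat V_i$,
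$$\det\big(w,\,u_i(b),\,\Psi_i(u(b))\big)=\gamma_i(b)\,\big(x+\tau_i(b)y-s_i(b)t\big).$$
For fixed real $w$, the form $u\mapsto\det(w,u_i,\Psi_i(u))$ belongs to $E$. So $\gamma_i$, $\gamma_i\tau_i$ and $\gamma_is_i$ are all of the form $b\mapsto F(u(b))$ with $F\in E$, and Step 3 concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prorank} in the split case}\label{secend}

Suppose that $f_J$ is nowhere a submersion, and choose a minimal set $I\subset J$ as in Proposition \ref{procircuit}. No component indexed by $J$ is flat, so $m=|I|\geq2$. The functions $\tau_i,s_i$, $i\in I$, are ratios of elements of a vector space of dimension at most $m+1$. They thus generate a field of transcendence degree at most $m$. Since the $\tau_i$ are independent, \emph{the $s_i$, $i\in I$, are algebraic functions of the $\tau_j$, $j\in I$}. Moreover,
\begin{equation}\label{eqoffdiag}
\partial s_i/\partial\tau_j\neq0\quad\text{for some } i\neq j\text{ in } I.
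\end{equation}
Otherwise each $ds_i-y_id\tau_i$ would be a generically nonzero multiple of $d\tau_i$, and $f_I$ would be generically a submersion.

Assume first that $\nu$ is Lagrangian. The equality $\partial s_i/\partial z_j=\partial s_j/\partial z_i$ reads
$$h_j\,\frac{\partial s_i}{\partial\tau_j}=h_i\,\frac{\partial s_j}{\partial\tau_i}.$$
Take $i,j$ as in (\ref{eqoffdiag}) and give general constant values to the coordinates other than $\tau_j$. Then $h_i$ is constant, and $h_j$ is an algebraic function of $\tau_j$. This contradicts Lemma \ref{letransc}.

Assume now that $U$ is Zariski open, and pass to a connected finite \'etale cover with monodromy in $G$. Let $Z$ be the Zariski closure of the image of $b\mapsto(\ell_i(b))_{i\in I}$ in the variety of $m$-tuples of affine lines. It is irreducible of dimension $m$, and the directions of the lines give a dominant, hence generically finite, map $Z\to(\mathbb P^1)^m$.

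The monodromy of the logarithm of $\nu$ acts on $\prod_{i\in I}V_{i,\C}$ by affine transformations which preserve $Z$. The Zariski closure of this group also preserves $Z$, and it maps onto $\prod_{i\in I}{\rm SL}(V_{i,\C})$. A Levi subgroup fixes a point $(a_i,\eta_i)_{i\in I}$, so it is the group $\prod_{i\in I}{\rm SL}(V_{i,\C})$ acting linearly with this point as origin. The stabilizer of the direction of $\ell_i$ in the $i$-th factor multiplies $s_i-a_i-\tau_i\eta_i$ by an arbitrary nonzero scalar. As the general fiber of $Z\to(\mathbb P^1)^m$ is finite, we get $s_i=a_i+\tau_i\eta_i$ for all $i\in I$. This contradicts (\ref{eqoffdiag}).

Proposition \ref{prorank}, and with it Theorems \ref{theomain} and \ref{theomw}, are now proved. \qed

\end{document}
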